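# Many cycles of complex Julia components by period tripling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cui and Peng proved that for all $d\ge3$ and $n\ge1$ some hyperbolic rational map of degree $d$ has exactly $n$ cycles of Julia components other than points and Jordan curves. We give a short elementary proof within one explicit family. The main observation is that the third iterate of a suitably tuned map $p+\alpha z^k+\lambda z^{-k}$ has asymptotically the same form at a smaller scale.

## 1. Introduction

A periodic component $K$ of the Julia set $J(f)$ is *simple* if it is a point, or if all components of all $f^{-\ell}(K)$, $\ell\ge0$, are Jordan curves. Otherwise it is *complex*. Let $N(f)$ be the number of cycles of complex components.

A hyperbolic map has no critical point in $J(f)$, so it maps each Julia component onto a Julia component by a finite covering. For such maps, "complex" therefore just means "neither a point nor a Jordan curve", and this property is shared by all members of a cycle.

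**Theorem.** *Let $d\ge 3$ and $n\ge1$. Put $b=d-1$ and $\omega=e^{2\pi \mathrm i/b}$. For every sufficiently small $\varepsilon>0$ there is a parameter $c$ near $\omega$ such that*
$$
f(z)=1-\frac{c^b(z-1)+(1-c)\varepsilon}{z^b\,(z-1+\varepsilon)} \tag{1}
$$
*is hyperbolic of degree $d$, has disconnected Julia set, and satisfies $N(f)=n$. The $n$ cycles have periods $1,3,\dots,3^{n-1}$.*

**Previous work.** McMullen [Mc] used the maps $z^k+\lambda z^{-l}$ to produce Cantor sets of circles. Pilgrim and Tan [PT] proved that $N(f)<\infty$ for hyperbolic maps. Godillon [G] found cubic maps with a buried complex component, and Wang and Yang [WY] found simpler ones. The family (1) is a variant of these cubic examples.

The existence of hyperbolic maps with any prescribed $d\ge3$ and $N\ge1$ is due to Cui and Peng [CP]. Their proof uses the Cui–Tan extension of Thurston's theorem [CT], canonical decompositions, Shishikura trees and a "self-grafting" operation, with a further surgery for $d>3$.

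Arfeux and Cui [AC] used that construction to obtain arbitrarily many non-monomial rescaling limits. Luo [L] obtained infinitely many, by a similar grafting. In place of Thurston's theorem he uses a general realization theorem for tree mapping schemes, proved by quasiconformal surgery.

**What is new.** We prove the full Cui–Peng theorem, in all degrees at once, inside the family (1). The proof uses no Thurston theory, quasiconformal maps, trees or realization theorem.

The cycles come from one short computation (Lemma 4), which takes the place of self-grafting. The parameter comes from Rouché's theorem. The equality $N(f)=n$ follows by counting postcritical Fatou components. Lemmas 1–3 are known in substance, and we include their proofs.

**Standard facts.** Let $P$ be the closure of the forward orbits of the critical values. Besides basic complex analysis and iteration theory [Mi], we use the following.

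* **(A)** If $f$ is hyperbolic, that is, all critical orbits converge to attracting cycles, then $f$ uniformly expands a conformal metric near $J(f)$ [Mi, §19]. Outside any neighbourhood of $J(f)$, orbits converge uniformly to the attracting cycles, which lie in $P$. Hence, for a compact set $A$ disjoint from $P$, the spherical derivative of $f^\ell$ tends to infinity uniformly on $f^{-\ell}(A)$.
* **(B)** A postcritically finite rational map has connected Julia set.
* **(C)** (Borsuk–Eilenberg criterion.) Let $L$ be a Möbius map whose zero and pole lie outside a compact set $E$. Then $E$ separates these two points if and only if $L$ has no continuous logarithm on $E$.

## 2. Counting and detecting complex components

The first two lemmas follow the approach of [PT].

**Lemma 1.** *Let $K$ be a periodic Julia component of a hyperbolic map $f$. If $P$ meets at most two components of $\widehat{\mathbb C}\setminus K$, then $K$ is a point or a Jordan curve.*

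*Proof.* Passing to an iterate does not change $P$, so assume $f(K)=K$. The components of $\widehat{\mathbb C}\setminus K$ are simply connected. In each one that meets $P$, choose a relatively compact, smoothly bounded open disc containing that part of $P$.

Let $A$ be the complement of these one or two discs, and let $A_\ell$ be the component of $f^{-\ell}(A)$ containing $K$. Then $A_\ell\cap P=\emptyset$ and $f^\ell:A_\ell\to A$ is a covering. If $A$ is a disc, then $\operatorname{diam}A_\ell\to0$ by (A), so $K$ is a point.

Otherwise $A$ and $A_\ell$ are closed annuli. The two discs complementary to $A_\ell$ cover $P$, and their closures miss $K$. Since $K$ separates $P$, both discs meet $P$, and $K$ separates them.

Sweep out $A$ by arcs of bounded length joining its boundary curves. Their lifts sweep out $A_\ell$, all meet $K$, and have lengths tending uniformly to $0$ by (A). So we can fix $\ell$ with $A_\ell\subset\operatorname{int}A$. This inclusion is essential because $A_\ell$ separates $P$. Comparing moduli shows that the signed degree $\delta$ of $f^\ell:A_\ell\to A$ satisfies $|\delta|\ge2$.

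Let $S$ be the universal cover of $\operatorname{int}A$, with its hyperbolic metric and deck generator $T$. The inverse of $f^\ell|_{A_\ell}$ lifts to an injective map $\psi:S\to S$ with $\psi T^\delta=T\psi$. It is a uniform contraction, since $A_\ell$ is compact in $\operatorname{int}A$. Banach's fixed point theorem, applied to the curves $\gamma:\mathbb R\to S$ with $\gamma(t+1)=T\gamma(t)$, gives such a curve with
$$\gamma(t)=\psi(\gamma(\delta t)).$$
If $\gamma(s)=\gamma(t)$, then $\gamma(\delta^js)=\gamma(\delta^jt)$ for all $j\ge0$. By equivariance, parameters with the same image are a bounded distance apart, so $s=t$. Thus $\gamma$ projects to a Jordan curve.

The preimage $\widetilde K\subset S$ of $K$ lies within bounded distance of $\gamma(\mathbb R)$. Since $\widetilde K\subset\psi(\widetilde K)$ and $\psi(\gamma(\mathbb R))=\gamma(\mathbb R)$, contraction forces $\widetilde K\subset\gamma(\mathbb R)$. So $K$ lies in a Jordan curve. As $K$ separates the sphere, it is the whole curve. ∎

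For a finite set $X$ and a continuum $K$ disjoint from it, let $\nu(K)$ be the number of components of $\widehat{\mathbb C}\setminus K$ that meet $X$.

**Lemma 2.** *If $K_1,\dots,K_s$, $s\ge1$, are disjoint continua in $\widehat{\mathbb C}\setminus X$, then $\sum_j(\nu(K_j)-2)\le |X|-2$.*

*Proof.* Call two points of $X$ equivalent if no $K_j$ separates them. We show by induction that there are at least $2+\sum_j(\nu(K_j)-2)$ classes. This is clear for $s=1$.

For $s>1$, among all complementary components of the individual $K_j$, choose one, $V$, containing as many of the continua as possible. Say it belongs to $K_s$. Then $V$ contains every other $K_j$. Otherwise the connected set $V\cup K_s$ would lie in a complementary component of some $K_j$, contradicting maximality.

The connected set $\widehat{\mathbb C}\setminus V$ therefore misses $K_1,\dots,K_{s-1}$. It contains at least $\nu(K_s)-1$ points of $X$ that are pairwise separated by $K_s$. So adding $K_s$ to the list increases the number of classes by at least $\nu(K_s)-2$. ∎

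**Lemma 3.** *Let $k\ge2$ and $\zeta=e^{2\pi\mathrm i/k}$. Suppose that rational maps $G=G_\varepsilon$ converge to $h(z)=1-z^{-k}$ locally uniformly on $\mathbb C\setminus\{0,1\}$ as $\varepsilon\to0$. Then, for small $\varepsilon$, $J(G)$ contains a continuum $E=G(E)$ that avoids, and pairwise separates, four fixed discs around $0,1,\infty,\zeta$.*

In particular, $E$ is not contained in any Jordan curve.

*Proof.* The critical points $0,\infty$ of $h$ lie in the cycle $0\mapsto\infty\mapsto1\mapsto0$. So $h$ is hyperbolic, $J(h)$ is connected by (B), and all Fatou components are simply connected.

The points $0,1,\infty$ are attracting fixed points of $h^3$, so they lie in different Fatou components. Since $h^3(\zeta)=1$, the point $\zeta$ could share a component only with $1$. That component contains no critical point, so $h$ is injective on it, whereas $h(\zeta)=h(1)$. Hence $J(h)$ separates the four points pairwise.

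Take a metric near $J(h)$ as in (A), and fix a small $\eta>0$. For small $\varepsilon$ and all $z\in J(h)$, the map $G$ uniformly expands distances on the ball $B(z,2\eta)$, and $G(B(z,\eta))\supset \overline B(h(z),\eta)$. With these inverse branches, $\phi\mapsto G^{-1}\circ\phi\circ h$ is a contraction on the space of continuous maps $J(h)\to\mathbb C$ within $\eta$ of the identity. Its fixed point satisfies $G\circ\phi=\phi\circ h$.

Thus $E=\phi(J(h))$ is an invariant continuum on which $G$ expands, so $E\subset J(G)$. Let $L$ be a Möbius map whose zero and pole are two of the four points. If $L$ had a logarithm on $E$, then $L\circ\phi$ would have one on $J(h)$. So would $L$, because $(L\circ\phi)/L$ is close to $1$. This is impossible by (C), so $E$ separates the two points. ∎

## 3. Period tripling

From now on, maps, parameters and points may depend on $\varepsilon$, not necessarily continuously. All limits are as $\varepsilon\to0^+$. For complex quantities we write

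* $x\ll y$ if $x/y\to0$;
* $x\sim y$ if $x/y\to1$;
* $x\asymp y$ if $x/y$ and $y/x$ are bounded.

An estimate holds "whenever" a condition is met if it holds for every choice $z=z(\varepsilon)$ meeting that condition. Such an estimate is automatically uniform on any family of sets all of whose selections meet the condition: choose a nearly worst point for each $\varepsilon$. The same applies to choices of parameters.

Let $k\ge2$ be a fixed integer, let $\alpha\ne0$ be a constant, and let $0\ne\lambda\to0$. A rational map $F$ has **type** $(k,\alpha,\lambda)$ and **centre** $p\in\mathbb C$ if
$$
F(z)=p+(1+o(1))\,\alpha z^k+(1+o(1))\,\lambda z^{-k}
\qquad\text{whenever }\lambda\ll z^k\ll1 .
$$

**Lemma 4.** *Let $F$ have type $(k,\alpha,\lambda)$ and centre $p$. Choose $\rho$ with $\rho^{k+1}=-\lambda$, and put*
$$
H(z)=\frac{F(\rho z)}{\rho},\qquad w=\frac p\rho,\qquad
\alpha'=(-1)^{k+1}k,\qquad \lambda'=(-1)^kk\alpha\rho^{k-1}.
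$$
*Then:*

(a) *$H(z)-w\to-z^{-k}$ locally uniformly on $\mathbb C\setminus\{0\}$.*

*If moreover $w\to1$, then:*

(b) *$H(w+v)=H(w)+(k+o(1))v$ whenever $v\to0$.*

(c) *$H^3$ has type $(k^2,\alpha',\lambda')$ and centre $H(w)$. Also $H(z)\to\infty$ whenever $\lambda'\ll z^{k^2}\ll1$.*

*Proof.* Substitution gives
$$
H(z)=w-(1+o(1))z^{-k}+(1+o(1))\,\alpha\rho^{k-1}z^k
\qquad\text{whenever }\rho\ll z^k\ll\rho^{-k}. \tag{2}
$$
This proves (a). Hence $H'(z)\to kz^{-k-1}$ uniformly near $1$, which proves (b).

For (c), note that $\lambda'\asymp\rho^{k-1}\to0$, and let $\rho^{k-1}\ll z^{k^2}\ll1$. Then $\rho\ll z^k\ll1$, so (2) gives
$$H(z)\sim-z^{-k}\to\infty.$$
Since $H(z)^k\asymp z^{-k^2}\ll\rho^{-k}$, we can apply (2) at the point $H(z)$:
$$
H^2(z)-w=(1+o(1))(-1)^{k+1}z^{k^2}+(1+o(1))(-1)^k\alpha\rho^{k-1}z^{-k^2}.
$$
Both terms on the right tend to $0$. Now apply (b) with $v=H^2(z)-w$. ∎

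## 4. Choosing the parameter

Write (1) as
$$
f(z)=1-z^{-b}M(z),\qquad M(z)=c^b-\frac{\mu\varepsilon}{z-1+\varepsilon},\qquad \mu=c^b+c-1 .
$$
We keep $c$ in a small fixed disc around $\omega$, so that $c^b$ is near $1$ and $\mu$ is near $\omega$. For small $\varepsilon$, the map $f$ then has degree $b+1=d$, and
$$0\mapsto\infty\mapsto1\mapsto c.$$
Define
$$
q_1=1-c^b,\qquad q_{j+1}=f^{3^j}(q_j)\quad(j\ge1).
$$
If $c\to\omega$, the formula for $f$ gives
$$
1-f(z)\sim z^{-b}\qquad\text{whenever } z-1\gg\varepsilon,\ z\ne0,\infty, \tag{3}
$$
$$
f(1+u)=q_1+(1+o(1))\,bu+(1+o(1))\,\omega\varepsilon/u\qquad\text{whenever }\varepsilon\ll u\ll1. \tag{4}
$$
Put $\sigma=(-1)^{b+1}$. By (3), $f^2(z)-1\sim\sigma z^{b^2}$ whenever $0\neq z\to0$. So by (4), $f^3$ has centre $q_1$ and type
$$(k_1,\alpha_1,\lambda_1)=(b^2,\ \sigma b,\ \sigma\omega\varepsilon).$$

Starting from this triple, define recursively $\rho_j$ and $(k_{j+1},\alpha_{j+1},\lambda_{j+1})=(k_j^2,\alpha_j',\lambda_j')$ by the formulas of Lemma 4. These numbers do not depend on $c$. Put $k_0=b$ and
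$$
r_0=1,\qquad r_j=\rho_1\cdots\rho_j,\qquad H_j(z)=f^{3^j}(r_jz)/r_j .
$$
Thus $H_0=f$ and $H_j(z)=H_{j-1}^3(\rho_jz)/\rho_j$. Since $\lambda_{j+1}\asymp\lambda_j/\rho_j^2$ and $\lambda_{j+1}\to0$, we have
$$
\lambda_{j+1}r_j^2\asymp\varepsilon\qquad\text{and}\qquad \sqrt\varepsilon\ll r_j\qquad(j\ge0). \tag{5}
$$

Call $c=c(\varepsilon)$ **$j$-tuned** if $c\to\omega$ and $q_i\sim r_i$ for $1\le i<j$. Induction on $j$, using Lemma 4(c) with $F=H_{j-1}^3$, $H=H_j$ and $w=q_j/r_j$, shows:
$$
\text{if $c$ is $j$-tuned, then $H_{j-1}^3$ has type $(k_j,\alpha_j,\lambda_j)$ and centre $q_j/r_{j-1}$.} \tag{6}
$$

**Lemma 5.** *For every $n\ge1$ there is an $n$-tuned parameter with $q_n=0$.*

*Proof.* For each $j$ and all small $\varepsilon$ we construct a holomorphic function $c_j(y)$, on a disc around $0$ independent of $\varepsilon$, with two properties:

* $q_j=r_{j-1}y$ at the parameter $c=c_j(y)$;
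* $c_j(y)$ is $j$-tuned whenever $y\to0$.

Then $c=c_n(0)$ proves the lemma.

Take $c_1(y)=\omega(1-y)^{1/b}$. Given $c_j$, consider the parameters $c=c_j(\rho_jw)$ with $|w-1|<1/2$. They are $j$-tuned for every choice of $w=w(\varepsilon)$ in this disc, and $q_j=r_jw$. By (6) and Lemma 4(a),
$$
\Phi(w):=q_{j+1}/r_j=H_j(w)\longrightarrow w-w^{-k_j}
$$
uniformly on the disc. The function $\Phi$ is meromorphic because $q_{j+1}$ is meromorphic in $c$. By the convergence, it is holomorphic for small $\varepsilon$.

The limit has a simple zero at $w=1$. By Rouché's theorem, $\Phi$ has a holomorphic inverse branch $w(y)$ on a fixed disc around $0$, with $w(y)\to1$ whenever $y\to0$. Set $c_{j+1}(y)=c_j(\rho_jw(y))$. ∎

## 5. Proof of the Theorem

Take $c$ from Lemma 5, and let $\varepsilon$ be small.

### Step 1. The map is hyperbolic.

Let $D=\{|z|<\varepsilon^{2/5}\}$. We have $M(1+u)=1-c+O(u/\varepsilon)$ for $u\ll\varepsilon$, and $M=c^b+O(\varepsilon)$ near $\omega$. Since $b^2\ge4$, we obtain in turn, uniformly for $z\in D$,
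$$
f^2(z)=1+O(\varepsilon^{8/5}),\qquad f^3(z)=c+O(\varepsilon^{3/5}),\qquad f^4(z)=O(\varepsilon^{3/5}).
$$
So $f^4(D)$ is relatively compact in $D$. By the Schwarz lemma, $D$ contains a point of an attracting cycle and lies in the basin $\mathcal B$ of that cycle.

For $1\le j<n$, Lemma 4(b) and (5) show that $f^{3^j}$ sends $q_j+O(\sqrt\varepsilon)$ to $q_{j+1}+O(\sqrt\varepsilon)$. Since $q_n=0$ and $\sqrt\varepsilon\ll\varepsilon^{2/5}$, for each fixed $C$ and all small $\varepsilon$ we get
$$
\{|z-q_j|<C\sqrt\varepsilon\}\subset\mathcal B\qquad(1\le j\le n). \tag{7}
$$

The critical points of $f$ are $0$, $\infty$ and the two solutions of $zM'(z)=bM(z)$. With $v=z-1+\varepsilon$, this equation reads
$$
bc^bv^2=\mu\varepsilon\,\big((b+1)v+1-\varepsilon\big).
$$
Both roots satisfy $v\asymp\sqrt\varepsilon$. By (4), the corresponding critical values are $q_1+O(\sqrt\varepsilon)$, so by (7) they lie in $\mathcal B$, in the Fatou component of $q_1$. The points $0$ and $\infty$ also lie in $\mathcal B$. Hence $f$ is hyperbolic.

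### Step 2. There are complex components of periods $1,3,\dots,3^{n-1}$.

For $0\le j<n$ we have $H_j\to1-z^{-k_j}$ locally uniformly on $\mathbb C\setminus\{0,1\}$. This follows from (3) for $j=0$ and from Lemma 4(a) for $j\geq1$.

Let $E_j\subset J(H_j)$ be the continuum given by Lemma 3, and let $K_j$ be the component of $J(f)$ containing $r_jE_j$. Then $f^{3^j}(K_j)=K_j$, and $K_j$ is complex. To see that its period is exactly $3^j$, it suffices to show that $f^{3^{j-1}}(K_j)\ne K_j$ for $j\ge1$.

Consider the circle $\Gamma=\{|z|^{2k_j}=|\lambda_j|\}$. By (5) and (6), for $z\in\Gamma$,
$$
f^{3^j}(r_{j-1}z)=q_j+O\big(|r_{j-1}|\,|\lambda_j|^{1/2}\big)=q_j+O(\sqrt\varepsilon).
$$
So by (7), $\Gamma$ misses the continuum $K_j/r_{j-1}$. This continuum contains a point $z_*\in\rho_jE_j$, and
$$|z_*|\asymp|\lambda_j|^{1/(k_j+1)}\ll|\lambda_j|^{1/(2k_j)}.$$
Hence $K_j/r_{j-1}$ lies inside $\Gamma$, and in particular in the unit disc.

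On the other hand, $\lambda_j\ll z_*^{k_j}\ll1$. Therefore $H_{j-1}(z_*)\to\infty$, by (3) if $j=1$ and by Lemma 4(c) if $j>1$. So $H_{j-1}$ does not preserve $K_j/r_{j-1}$, as required.

We thus have $n$ distinct cycles of complex components. Together they contain
$$m=1+3+\dots+3^{n-1}$$
components.

### Step 3. There are no others.

By definition of the $q_j$, we have $f^{m-1}(q_1)=q_n=0$. Put
$$
X=\{q_1,f(q_1),\dots,f^{m-1}(q_1)\}\cup\{\infty,1,c\}\subset\mathcal B ,
\qquad\text{so that } |X|\le m+3 .
$$
Let $U$ be the union of the Fatou components meeting $X$. Since $f(c)=f^4(0)\in D$ lies in the Fatou component of $0$, we have $f(U)\subset U$. By Step 1, $U$ contains all critical values and the attracting cycle. Hence $P\subset U$.

Each Fatou component lies in a single complementary component of any Julia component. So Lemma 1 gives $\nu(K)\ge3$ for every complex periodic component $K$, where $\nu$ is taken with respect to $X$. Moreover $\nu(K_0)\ge4$, because $E_0$ separates $0,1,\infty,c$ pairwise.

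The $m$ components from Step 2 therefore already give
$$
\sum(\nu(K)-2)\ \ge\ m+1\ \ge\ |X|-2 .
$$
One more complex periodic component would contradict Lemma 2. Hence $N(f)=n$.

### Step 4. The Julia set is disconnected.

This is clear for $n\ge2$, and the following argument also covers $n=1$. By (4) and (7), $f$ maps the circle $|z-1|=\sqrt\varepsilon$ into a bounded round disc $B\subset\mathcal B$. The interior of this circle contains the pole $1-\varepsilon$, so its image covers $\widehat{\mathbb C}\setminus B\supset J(f)$. Thus the circle lies in the Fatou set, has Julia points inside it, and has $E_0$ outside it. ∎

## References

[AC] M. Arfeux and G. Cui, *Arbitrary large number of non trivial rescaling limits*, arXiv:1606.09574.

[CP] G. Cui and W. Peng, *On the cycles of components of disconnected Julia sets*, arXiv:1904.04541.

[CT] G. Cui and L. Tan, *A characterization of hyperbolic rational maps*, Invent. Math. 183 (2011), 451–516.

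[G] S. Godillon, *A family of rational maps with buried Julia components*, Ergodic Theory Dynam. Systems 35 (2015), 1846–1879.

[L] Y. Luo, *On hyperbolic rational maps with finitely connected Fatou sets*, arXiv:2004.02797.

[Mc] C. T. McMullen, *Automorphisms of rational maps*, in Holomorphic Functions and Moduli I, Springer, 1988, 31–60.

[Mi] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton University Press, 2006.

[PT] K. Pilgrim and L. Tan, *Rational maps with disconnected Julia set*, Astérisque 261 (2000), 349–384.

[WY] Y. Wang and F. Yang, *Julia sets as buried Julia components*, arXiv:1707.04852.
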